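\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title[The diffusion limit of locally-balanced Markov processes]{A short proof of the diffusion limit for locally-balanced Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingstone, Vasdekis and Zanella showed that a locally-balanced Markov jump process (LBMJP) with small Gaussian jumps, suitably sped up, converges weakly to the overdamped Langevin diffusion. We give a short proof of this theorem, under weaker assumptions, by a change of measure. The law of an LBMJP has an explicit density with respect to that of a random walk. Local balance makes the leading part of this density telescope, the remaining dependence on the balancing function cancels in the limit, and what is left is the Girsanov density of the diffusion. Fatou's lemma finishes the proof. No generators, martingale problems or tightness arguments are involved.
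\end{abstract}

\maketitle

\section{Introduction}

Many sampling algorithms are built on a continuous-time Markov process whose equilibrium is a prescribed distribution $\pi$. For a smooth density on $\R^d$ the standard choice is the overdamped Langevin diffusion
\begin{equation}\label{eq:sde}
dS_t=\tfrac12\nabla\log\pi(S_t)\,dt+dB_t .
\end{equation}
Locally-balanced Markov jump processes offer an alternative that needs no gradients. They originate in \cite{zanella,power}, and their theory on general state spaces was developed by Livingstone, Vasdekis and Zanella \cite{LVZ}. That work culminates in a theorem connecting the two constructions \cite[Theorem 4.1]{LVZ}: as the jumps shrink, the rescaled jump process converges weakly to \eqref{eq:sde}, whichever smooth non-decreasing balancing function $g$ is used. This is the theorem we reprove.

Limits of this type go back to Gelfand and Mitter \cite{GM}, whose work covers the Metropolis choice $g(t)=\min(1,t)$. Choi \cite{choi} treated $\max(1,t)$ and mixtures of the two by proving uniform convergence of generators on a core. These results concern coordinate-wise jumps and bounded $\nabla\log\pi$. In \cite{LVZ} the gradient and the jump rate may be unbounded, and the proof has several layers. Non-explosivity is deduced from an ergodic theorem for the embedded chain, and the weak generator is identified using the theory of piecewise-deterministic processes. The generator is then expanded into fifteen terms, the remainders are estimated, and a convergence theorem for martingale problems from \cite{MRZ} is applied.

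In this article we replace these layers by the computation of one likelihood ratio. We sample a Brownian motion along a Poisson clock, which gives a random walk that converges almost surely, and we regard the LBMJP as a reweighting of this walk. It then suffices to find the limit of the weights in probability. The only stochastic analysis required is It\^o's formula, quadratic variation and Girsanov's theorem, all applied to Brownian motion.

The general principle of transferring weak convergence along converging densities is classical, and underlies Le Cam's third lemma (see \cite[Chapter X]{JS} for processes). Random walks embedded in Brownian motion are combined with Girsanov's theorem in \cite{HS} to approximate one-dimensional diffusions. The expression that we obtain for the limiting density is the familiar ground state transform, and comparing a balancing function with $\sqrt t$ is an idea found in \cite[Proposition 1]{VLZ}. Our contribution is to observe that local balance makes this route very short.

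In Section \ref{sec:def} we define the process and write down the law of its trajectory. In Section \ref{sec:limit} we prove the diffusion limit. In Section \ref{sec:disc} we comment on the argument and record that the ergodicity theorems of \cite{LVZ} also have short proofs. These are given in the appendices, and the diffusion limit does not depend on them.

\subsection{Notation}
The state space $E$ is Polish, with its Borel $\sigma$-algebra. The symbol $\pi$ stands for a probability measure on $E$ and also for its density, when it has one. The indicator of $A$ is $\mathbb I_A$. Subscripts on $\P$ and $\E$ give the initial state or law.

\section{Definition and basic properties}\label{sec:def}

\subsection{Definition of the process}
Let $J$ be a kernel on $E$ and put $\lambda(x):=J(x,E)$. The \emph{jump process with kernel $J$} is built from a Markov chain $(X_k)_{k\ge0}$ with transition kernel $J(x,dy)/\lambda(x)$ and conditionally independent holding times $\tau_k\sim\mathrm{Exp}(\lambda(X_{k-1}))$. The process $Y$ spends time $\tau_1$ at $X_0$, then time $\tau_2$ at $X_1$, and so on, up to the explosion time $\zeta:=\sum_k\tau_k$. We only use starting points from which $X$ stays in $\{0<\lambda<\infty\}$ almost surely (a.s.). The variables $\lambda(X_{k-1})\tau_k$ are i.i.d.\ $\mathrm{Exp}(1)$, so
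\begin{equation}\label{eq:clock}
\int_0^\zeta\lambda(Y_s)\,ds=\sum_{k\ge1}\lambda(X_{k-1})\tau_k=\infty\qquad\text{a.s.}
\end{equation}

A \emph{balancing function} is a map $g:(0,\infty)\to(0,\infty)$ with $g(1)=1$ and $g(t)=tg(1/t)$, extended by $g(0)=0$. Throughout we take $g$ to be non-decreasing, as in \cite[Assumption 2.2]{LVZ}. Then $g\le1$ on $[0,1]$ and $g(t)=tg(1/t)\le t$ for $t\ge1$, so
\begin{equation}\label{eq:gbound}
g(t)\le\max(1,t).
\end{equation}

\begin{definition}[Locally-balanced Markov jump process]
Let $\gamma$ be a Markov kernel on $E$. The LBMJP with target $\pi$, base kernel $\gamma$ and balancing function $g$ is the jump process with kernel
\[
J(x,dy)=g(t(x,y))\,\gamma(x,dy),\qquad t(x,y):=\frac{\pi(dy)\gamma(y,dx)}{\pi(dx)\gamma(x,dy)} .
\]
\end{definition}

In Section \ref{sec:limit} we simply have $t(x,y)=\pi(y)/\pi(x)$. In general there is a symmetric set on which the two measures in the ratio are equivalent and off which they are mutually singular \cite[Proposition 1]{tierney}. We take a version with $t(y,x)=1/t(x,y)$ on this set, and put $t=0$ elsewhere.

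\subsection{The law of a trajectory}
The following standard formula is our starting point.

\begin{lemma}[Path formula]\label{lem:path}
Let $Y$ be the jump process with kernel $J$, and let $F\ge0$ be a measurable function of the path on $[0,T]$. Then
\[
\E_{x_0}\big[F(Y)\mathbb I_{\zeta>T}\big]=\sum_{m\ge0}\ \int_{0<s_1<\dots<s_m<T}\int_{E^m}F(\omega)\,e^{-\int_0^T\lambda(\omega_s)ds}\prod_{k=1}^mJ(x_{k-1},dx_k)\,ds_k ,
\]
where $\omega$ is the step path that starts at $x_0$ and moves to $x_k$ at time $s_k$.
\end{lemma}

\begin{proof}
Split according to the number $m$ of jumps in $[0,T]$, and put $s_0=0$. The $k$th holding time and jump contribute $e^{-\lambda(x_{k-1})(s_k-s_{k-1})}J(x_{k-1},dx_k)\,ds_k$. The absence of jumps in $(s_m,T]$ contributes $e^{-\lambda(x_m)(T-s_m)}$. Multiplying these factors gives the formula.
\end{proof}

\section{Weak convergence to the Langevin diffusion}\label{sec:limit}

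We now take $E=\R^d$ and work under the following assumption.

\begin{assumption}\label{ass}
The density $\pi$ is positive, bounded and $C^2$, the solution of \eqref{eq:sde} does not explode, and $g$ is twice differentiable at $1$.
\end{assumption}

\begin{remark}
Theorem 4.1 of \cite{LVZ} assumes that $\pi$ is positive, bounded and $C^3$, that $g\in C^2([0,\infty))$, and that $\nabla^2\log\pi$ is bounded. The last condition makes the drift in \eqref{eq:sde} Lipschitz, which rules out explosion. Those hypotheses therefore imply Assumption \ref{ass}.
\end{remark}

\begin{theorem}[Diffusion limit]\label{thm:main}
Let Assumption \ref{ass} hold and let $0<\sigma_n\to0$. Let $Y^n$ be the LBMJP with base kernel $\gamma_n(x,\cdot)=N(x,\sigma_n^2I_d)$, let $S$ solve \eqref{eq:sde}, and give all these processes the same, arbitrary, initial law. Then $S^n_t:=Y^n_{t/\sigma_n^2}$ converges weakly to $S$ in the Skorokhod space $D([0,\infty),\R^d)$.
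\end{theorem}

\subsection{The jump rate}
Write $\lambda_n$ for the jump rate of $Y^n$. By \eqref{eq:gbound},
\begin{equation}\label{eq:ratebound}
0<\lambda_n(x)\le\|\pi\|_\infty/\pi(x).
\end{equation}
We first check that $S^n$ is defined for all time.

\begin{lemma}[Non-explosivity]\label{lem:nonexp}
From every starting point, $Y^n$ is a.s.\ non-explosive.
\end{lemma}

\begin{proof}
Fix $T<\infty$. Since $g\le1$ on $[0,1]$, jumps that decrease $\pi$ occur at rate at most $1$, so a.s.\ only finitely many happen before $T\wedge\zeta$. Hence $\pi(Y^n_s)$ is bounded away from zero on $[0,T\wedge\zeta)$, and $\int_0^{T\wedge\zeta}\lambda_n(Y^n_s)ds<\infty$ by \eqref{eq:ratebound}. By \eqref{eq:clock} this forces $\zeta>T$.
\end{proof}

Put $\psi:=\sqrt\pi$ and $b:=\nabla\psi/\psi$, so that $b$ is the drift in \eqref{eq:sde}. Differentiating $g(t)=tg(1/t)$ at $t=1$ gives $g'(1)=1/2$. Thus $g(r^2)-r$ and its derivative vanish at $r=1$, and by Taylor's theorem we can write
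\begin{equation}\label{eq:g}
g(r^2)=r+c(r)(r-1)^2,\qquad r>0,
\end{equation}
with $c$ continuous at $1$. By \eqref{eq:gbound}, $c$ is bounded. Set $\kappa:=c(1)$. Taking logarithms in \eqref{eq:g} gives
\begin{equation}\label{eq:logg}
\log g(r^2)=\log r+(\kappa+o(1))(\log r)^2\qquad\text{as }r\to1 .
\end{equation}

\begin{lemma}[Limit of the jump rate]\label{lem:rate}
Uniformly on compact sets,
\[
V_n:=\frac{\lambda_n-1}{\sigma_n^2}\longrightarrow V:=\frac{\Delta\psi}{2\psi}+\kappa|b|^2 .
\]
\end{lemma}

\begin{proof}
As $V$ is continuous, it suffices to show that $V_n(x_n)\to V(x)$ whenever $x_n\to x$. Let $Z\sim N(0,I_d)$ and $R_n:=\psi(x_n+\sigma_nZ)/\psi(x_n)$, so that $\lambda_n(x_n)=\E[g(R_n^2)]$. Since $\psi\in C^2$,
\[
A_n:=\frac{R_n-1}{\sigma_n}\to b(x)\cdot Z,\qquad
Q_n:=\frac{R_n-1-\sigma_nb(x_n)\cdot Z}{\sigma_n^2}\to\frac{Z^T\nabla^2\psi(x)Z}{2\psi(x)} .
\]
Moreover $|A_n|\le C|Z|$ and $|Q_n|\le C|Z|^2$ for a constant $C$ independent of $n$. This follows from Taylor's theorem when $\sigma_n|Z|\le1$, and from the boundedness of $\psi$ when $\sigma_n|Z|>1$. Using \eqref{eq:g}, $\E[Z]=0$ and dominated convergence,
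\[
V_n(x_n)=\E\big[Q_n+c(R_n)A_n^2\big]\to V(x).\qedhere
\]
\end{proof}

\subsection{The change of measure}
Let $W$ be a Brownian motion in $\R^d$ with the same initial law as $S$. We recall three textbook facts.

\begin{enumerate}
\item[(i)] \emph{It\^o's formula.} Since $\Delta\log\psi=\Delta\psi/\psi-|b|^2$,
\[
d\log\psi(W_t)=b(W_t)\cdot dW_t+\tfrac12\big(\Delta\psi/\psi-|b|^2\big)(W_t)\,dt .
\]
\item[(ii)] \emph{Quadratic variation} \cite[Section IV.1]{RY}. For a continuous semimartingale $U$ and fixed $t$, the sum $\sum_{1\le k\le t/h}(U_{kh}-U_{(k-1)h})^2$ converges in probability to $\langle U\rangle_t$ as $h\to0$. For $U=\log\psi(W)$, (i) gives $\langle U\rangle_t=\int_0^t|b(W_s)|^2ds$.
\item[(iii)] \emph{Girsanov's theorem.} For every measurable function $F\ge0$ of the path on $[0,T]$,
\[
\E[F(S)]=\E[F(W)D],\qquad D:=\exp\Big\{\int_0^Tb(W_s)\cdot dW_s-\frac12\int_0^T|b(W_s)|^2ds\Big\}.
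\]
For bounded Lipschitz $b$ see \cite[Sections 3.5 and 5.3]{KS}. For our $C^1$ drift, cut $b$ off outside a ball and restrict $F$ to paths that stay inside it. Since $S$ does not explode, the formula follows by monotone convergence as the ball grows.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T>0$. Let $N$ be a unit-rate Poisson process independent of $W$, and set
\[
W^n_t:=W_{\sigma_n^2N(t/\sigma_n^2)} .
\]
By the strong law of large numbers, $\sigma_n^2N(t/\sigma_n^2)\to t$ uniformly on $[0,T]$ a.s. Hence $W^n\to W$ uniformly on $[0,T]$ a.s.

The process $W^n$ is the jump process with kernel $\sigma_n^{-2}\gamma_n(x,dy)$, while $S^n$ is the one with kernel $\sigma_n^{-2}g(\pi(y)/\pi(x))\gamma_n(x,dy)$. Neither explodes, so comparing the two instances of Lemma \ref{lem:path} gives
\begin{equation}\label{eq:density}
\E[F(S^n)]=\E[F(W^n)D_n],\qquad D_n:=\exp\Big\{-\int_0^TV_n(W^n_s)\,ds\Big\}\prod_{k=1}^{m_n}g(r_{n,k}^2),
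\end{equation}
where $m_n:=N(T/\sigma_n^2)$ and $r_{n,k}:=\psi(W_{k\sigma_n^2})/\psi(W_{(k-1)\sigma_n^2})$.

We claim that $D_n\to D$ in probability. The numbers $\log r_{n,k}$ are the increments of $\log\psi(W)$ over a grid of mesh $\sigma_n^2$, ending at time $\sigma_n^2m_n\to T$. By path continuity they tend to zero uniformly in $k\le m_n$, a.s. The sum of their squares eventually lies between the sums in (ii) for $t=T-\epsilon$ and $t=T+\epsilon$, for any $\epsilon\in(0,T)$, so it converges in probability to $\int_0^T|b(W_s)|^2ds$. Now apply \eqref{eq:logg} to each factor of $D_n$. The terms $\log r_{n,k}$ telescope, and with Lemma \ref{lem:rate} we get, in probability,
\begin{align*}
\log D_n&=\log\frac{\psi(W^n_T)}{\psi(W_0)}+(\kappa+o(1))\sum_{k=1}^{m_n}(\log r_{n,k})^2-\int_0^TV_n(W^n_s)\,ds\\
&\longrightarrow\log\frac{\psi(W_T)}{\psi(W_0)}+\kappa\int_0^T|b(W_s)|^2ds-\int_0^T\Big(\frac{\Delta\psi}{2\psi}+\kappa|b|^2\Big)(W_s)\,ds .
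\end{align*}
The terms containing $\kappa$ cancel, and by (i) what remains is $\log D$. This proves the claim.

Suppose that $F$ takes values in $[0,1]$ and is continuous for the uniform norm on $[0,T]$. Then $F(W^n)D_n\to F(W)D$ in probability, so \eqref{eq:density}, Fatou's lemma and (iii) give
\[
\liminf_{n\to\infty}\E[F(S^n)]\ge\E[F(W)D]=\E[F(S)].
\]
The same holds for $1-F$, and therefore $\E[F(S^n)]\to\E[F(S)]$.

It remains to remove the time horizon. The usual Skorokhod metric \cite[Section 3.5]{EK} satisfies $\rho(\omega,\omega')\le\sup_{s\le u}|\omega_s-\omega'_s|+e^{-u}$ for every $u>0$. If $G$ is $\rho$-Lipschitz with values in $[0,1]$, then $F(\omega):=G(\omega_{\cdot\wedge T})$ is of the kind just considered, and $|F-G|\le\mathrm{Lip}(G)e^{-T}$. As $T$ is arbitrary, $\E[G(S^n)]\to\E[G(S)]$, which is the required weak convergence.
\end{proof}

\section{Discussion}\label{sec:disc}

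\subsection{The role of the balancing function}
The proof shows why the limit does not depend on $g$. Local balance fixes the first-order behaviour of $g$ at $1$ to be that of $\sqrt t$, for which the product in \eqref{eq:density} telescopes exactly. The second-order coefficient $\kappa$ enters once through the jumps and once through the holding times, with opposite signs. Smoothness of $g$ at $1$ is essential to this computation. Like \cite[Theorem 4.1]{LVZ}, Theorem \ref{thm:main} does not cover the choices $\min(1,t)$ and $\max(1,t)$ studied in \cite{GM,choi}.

\subsection{Ergodicity}
On a general state space, reading the path formula backwards in time gives reversibility and non-explosivity together, without irreducibility. This leads to the following form of \cite[Theorems 2.1 and 2.2]{LVZ}. For the general theory of reversible jump processes see \cite{serfozo}.

\begin{theorem}[Non-explosivity, reversibility and ergodicity]\label{thm:erg}
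Let $Y$ be an LBMJP with $\lambda>0$ on $\mathrm{supp}(\pi)$.
\begin{enumerate}
\item[(a)] $Y$ is a.s.\ non-explosive from $\pi$-almost every starting point.
\item[(b)] $Y$ is $\pi$-reversible, and so $\pi$-invariant.
\item[(c)] Suppose there is a non-zero measure $\phi$ such that, from every $x\in\mathrm{supp}(\pi)$, the chain $X$ visits each set of positive $\phi$-measure with positive probability. Let $f:E\to\R$ be $\pi$-integrable. Then $t^{-1}\int_0^tf(Y_s)ds\to\int f\,d\pi$ a.s.\ from $\pi$-almost every starting point.
\item[(d)] The conclusions of (a) and, under its hypothesis, of (c) hold from every $x$ with $0<\lambda(x)<\infty$ and $J(x,\cdot)\ll\pi$.
\end{enumerate}
\end{theorem}

The uniformly ergodic example \cite[Theorem 3.1]{LVZ} is a birth--death process. It can be handled by the classical series criterion for such processes (e.g.\ \cite{chen}), whose short proof we include.

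\begin{theorem}[Uniform ergodicity]\label{thm:unif}
Let $\pi$ be positive on $E=\{0,1,\dots\}$, and let $\gamma$ be the simple random walk kernel, with jumps to $-1$ suppressed. Suppose that for some $\tilde a,a>0$ and $\beta>1$ we have $g(t)\ge t^{\tilde a}$ for $t\ge1$, and $\pi(n)/\pi(n+1)\ge\exp\{a\beta n^{\beta-1}\}$ for all large $n$. Then $\sup_n\|\P_n(Y_t\in\cdot)-\pi\|_{TV}$ decays exponentially in $t$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{chen} M.-F. Chen. \emph{Eigenvalues, Inequalities, and Ergodic Theory}. Springer, 2005.
\bibitem{choi} M. C. H. Choi. Universality of the Langevin diffusion as scaling limit of a family of Metropolis--Hastings processes I: fixed dimension. arXiv:1907.10318, 2019.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{GM} S. B. Gelfand and S. K. Mitter. Weak convergence of Markov chain sampling methods and annealing algorithms to diffusions. \emph{J. Optim. Theory Appl.}, 68:483--498, 1991.
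\bibitem{HS} J. van der Hoek and T. Szabados. An approximation of It\^o diffusions based on simple random walks. arXiv:1403.6517, 2014.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. 2nd ed., Springer, 2003.
\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. 2nd ed., Springer, 1991.
\bibitem{LVZ} S. Livingstone, G. Vasdekis and G. Zanella. Foundations of locally-balanced Markov processes. arXiv:2504.13322, 2025.
\bibitem{MRZ} P. Monmarch\'e, M. Rousset and P.-A. Zitt. Exact targeting of Gibbs distributions using velocity-jump processes. arXiv:2008.09360, 2020.
\bibitem{power} S. Power and J. V. Goldman. Accelerated sampling on discrete spaces with non-reversible Markov processes. arXiv:1912.04681, 2019.
\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. 3rd ed., Springer, 1999.
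\bibitem{serfozo} R. F. Serfozo. Reversible Markov processes on general spaces and spatial migration processes. \emph{Adv. Appl. Probab.}, 37:801--818, 2005.
\bibitem{tierney} L. Tierney. A note on Metropolis--Hastings kernels for general state spaces. \emph{Ann. Appl. Probab.}, 8:1--9, 1998.
\bibitem{VLZ} J. Vogrinc, S. Livingstone and G. Zanella. Optimal design of the Barker proposal and other locally-balanced Metropolis--Hastings algorithms. arXiv:2201.01123, 2022.
\bibitem{zanella} G. Zanella. Informed proposals for local MCMC in discrete spaces. \emph{J. Amer. Statist. Assoc.}, 115:852--865, 2020.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:erg}}

\begin{proof}
The identity $g(t)=tg(1/t)$ makes the measure $\pi(dx)J(x,dy)$ symmetric, and $g(t)\le1+t$ gives $\int\lambda\,d\pi\le2$. So $X$ is reversible for the probability measure $\tilde\pi\propto\lambda\pi$, which is equivalent to $\pi$. In particular, $X$ stays in $\{0<\lambda<\infty\}$ from $\pi$-almost every starting point.

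For (a) and (b), integrate Lemma \ref{lem:path} against $\pi(dx_0)$. For $m\ge1$, the measure $\pi(dx_0)\prod_{k=1}^m J(x_{k-1},dx_k)$ is a multiple of the stationary law of $(X_0,\dots,X_m)$ weighted by $\prod_{0<k<m}\lambda(x_k)$, so it is unchanged when the $x_k$ are listed in reverse order. The exponential factor and Lebesgue measure on the jump times are also unchanged by time reversal. Therefore
\[
\P_\pi(Y_0\in A,\,Y_T\in A',\,\zeta>T)=\P_\pi(Y_0\in A',\,Y_T\in A,\,\zeta>T).
\]
Taking $A=E$ shows that $\P_\pi(Y_T\in\cdot\,,\,\zeta>T)\le\pi$ for every $T$. Hence $\E_\pi\int_0^{T\wedge\zeta}\lambda(Y_s)ds\le2T$, and \eqref{eq:clock} gives $\zeta>T$ a.s. This proves (a), and the display becomes (b).

For (c) we may take $f\ge0$. Let $\bar f:=\limsup_{t\to\infty} t^{-1}\int_0^tf(Y_s)ds$. Under $\P_\pi$ the process is stationary, so by Birkhoff's theorem $\bar f$ is a.s.\ a limit and has mean $\int f\,d\pi$. We show that it is a.s.\ constant. Fix $q\in\R$, and put $I:=\{\zeta=\infty,\ \bar f>q\}$ and $u(x):=\P_x(I)$. Deleting finitely many holding intervals does not affect $I$, so $u(X_k)\to\mathbb I_I$ a.s.\ by the Markov property and L\'evy's zero--one law. The quantity $\E_{\tilde\pi}|u(X_{k+1})-u(X_k)|$ thus tends to zero, and by stationarity it does not depend on $k$. It follows that $u(X_k)=\mathbb I_I$ for all $k$, $\P_{\tilde\pi}$-a.s. If $0<\P_{\tilde\pi}(I)<1$, then for each $i\in\{0,1\}$ there is a point of $\mathrm{supp}(\pi)$ from which $X$ a.s.\ never leaves $\{u=i\}$. This gives $\phi(u\ne0)=\phi(u\ne1)=0$, contradicting $\phi\neq0$. So $\bar f$ is a.s.\ constant under $\P_{\tilde\pi}$, and hence under $\P_\pi$.

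Part (d) follows by conditioning on the first jump, which a.s.\ avoids the exceptional sets in (a) and (c).
\end{proof}

\section{Proof of Theorem \ref{thm:unif}}

\begin{proof}
By Theorem \ref{thm:erg}, $Y$ is non-explosive from every state and is $\pi$-invariant. Let $d_j:=\frac12g(\pi(j-1)/\pi(j))$ be the rate of jumping from $j$ to $j-1$, and set
\[
v(n):=\sum_{j=1}^n\frac{\pi([j,\infty))}{\pi(j)\,d_j}.
\]
The hypotheses make $\pi([j,\infty))/\pi(j)$ bounded and $1/d_j$ summable, so $K:=\sup_n v(n)<\infty$. By detailed balance the rate from $n$ to $n+1$ is $\pi(n+1)d_{n+1}/\pi(n)$. Hence, for $n\ge1$,
\[
\int(v(y)-v(n))\,J(n,dy)=\frac{\pi([n+1,\infty))-\pi([n,\infty))}{\pi(n)}=-1,
\]
that is, $v(n)=\E_n[\tau_1+v(X_1)]$. Iterating this identity until $X$ reaches $0$, and using $v\ge0$, shows that the hitting time $h_0$ of $0$ by $Y$ satisfies $\E_n[h_0]\le v(n)\le K$. By Markov's inequality $\P_n(h_0\le2K)\ge1/2$, so
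\[
\P_n(Y_{2K}=0)\ge\epsilon:=\tfrac12e^{-2K\lambda(0)}\qquad\text{for all }n.
\]
This is Doeblin's condition, and it gives $\|\P_n(Y_t\in\cdot)-\pi\|_{TV}\le(1-\epsilon)^{\lfloor t/(2K)\rfloor}$.
\end{proof}

\end{document}
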